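\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\MinCSP}{MinCSP}
\DeclareMathOperator{\Aut}{Aut}

\title{All graphs with a tractable Min-CSP are equivalent to random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a graph whose edges may be coloured and oriented and whose vertices may be labelled, with finitely many colours and labels. The Min-CSP of $H$ asks for an assignment of vertices of $H$ to variables which violates as few of the given constraints as possible. We prove that this problem is always in P or NP-hard. No assumption is made on the size, the symmetries, or the theory of $H$.

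The dichotomy follows from a structure theorem: unless the problem is NP-hard, $H$ can be replaced by a random graph with a bounded number of kinds of vertices. So $\omega$-categoricity, which is a standard hypothesis in infinite-domain constraint satisfaction, is here a consequence of tractability. Moreover, for fixed colours and labels, all but finitely many of these problems are NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

Toss a coin for each pair of natural numbers to decide whether it is an edge. The outcome is almost surely one and the same graph up to isomorphism, the \emph{random graph}. Thomas~\cite{Thomas} proved that it has five reducts up to first-order interdefinability. Bodirsky and Pinsker~\cite{BP09} studied the endomorphisms of these reducts and showed that all of them are model-complete. One of their aims was to classify the corresponding constraint satisfaction problems (CSPs), and they achieved this in~\cite{BP15}. They also conjectured that the CSP of every reduct of a finitely bounded homogeneous structure is in P or NP-complete; see~\cite{BPP}.

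Some hypothesis on the template is indispensable in that conjecture. Every decision problem is polynomial-time Turing equivalent to the CSP of an infinite structure~\cite{BG}, and already the oriented graphs of Henson~\cite{Henson} have continuum many different CSPs. The same difficulty has been expected for the optimization version, in which the number of violated constraints is minimized~\cite{BBS}. Over finite domains, this version was classified by Thapper and \v{Z}ivn\'y~\cite{TZ16}. Over infinite domains, Bodirsky, Semani\v{s}inov\'a and Lutz~\cite{BSL} developed a theory for $\omega$-categorical templates. There are dichotomies for the templates definable in $(\mathbb Q;<)$~\cite{BBS}, and for the classes of digraphs given by finitely many forbidden homomorphisms~\cite{BS}.

We show that for graphs, with colours, orientations and labels, the optimization version needs no hypothesis at all. Either Max-Cut reduces to the problem, or the template can be replaced by a variant of the random graph and a linear program computes the optimum. Among all graphs, random graphs are thus singled out by computational complexity alone. As in Thomas' theorem, only finitely many possibilities remain. The nearest precedent in generality that we know is the dichotomy of Amarilli and Ceylan~\cite{AC} for a different task, the probabilistic evaluation of homomorphism-closed queries on graphs.

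The conjecture of Bodirsky and Pinsker itself concerns satisfiability and is not settled here. Our theorem also does not cover relations of higher arity, or templates in which one pair of vertices carries several colours.

\section{Results}

Fix a finite signature $\tau$ of unary symbols, the \emph{labels}, and binary symbols, the \emph{colours}, together with an involution $R\mapsto R^-$ on the colours. Our $\tau$-structures are non-empty and interpret $R^-$ as the converse of $R$; so $R=R^-$ means that $R$ is undirected. A \emph{coloured graph} is a $\tau$-structure without loops in which distinct colours are disjoint relations. Examples are graphs, oriented graphs, and Cayley graphs of finitely generated groups with their edges coloured by the generators.

An \emph{instance} is a finite set of constraints $L(x)$ and $R(x,y)$ with positive integer weights, where $R(x,y)$ is identified with $R^-(y,x)$. The \emph{cost} of an assignment of elements of a structure $H$ to the variables is the total weight of the violated constraints. The problem $\MinCSP(H)$ is to decide whether the least cost of a given instance is at most a given number. Our hardness result holds for weights written in unary, and our algorithm allows weights written in binary. Two structures are \emph{equivalent} iff the same instances are satisfiable in them. In that case they have the same Min-CSP. An instance is \emph{simple} iff it has no constraint $R(x,x)$ and at most one binary constraint on each pair of variables.

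Let $T$ be a finite $\tau$-structure, in which loops and overlapping colours are allowed. The \emph{random graph over $T$}, denoted by $G_T$, is the following coloured graph. Over each $p\in T$ there are countably infinitely many vertices, which carry the labels of $p$. For any two distinct vertices, lying over $p$ and $q$, choose independently and uniformly either no edge or one of the colours $R$ with $R(p,q)$. An instance is satisfiable in $G_T$ iff it is simple and satisfiable in $T$. If $T$ is one vertex with an undirected loop, then $G_T$ is the random graph. If $T$ consists of two such vertices with different labels, then $\MinCSP(G_T)$ is essentially the minimum cut problem.

\begin{theorem}\label{thm:main}
For every $\tau$ there is a number $n(\tau)$ such that every coloured graph $H$ satisfies at least one of the following.
\begin{enumerate}
\item Max-Cut reduces to $\MinCSP(H)$ in polynomial time.
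\item $H$ is equivalent to $G_T$ for some $T$ with at most $n(\tau)$ elements, and $\MinCSP(H)$ is solved in polynomial time by linear programming.
\end{enumerate}
In particular, $\MinCSP(H)$ is in P or NP-hard.
\end{theorem}

The proof borrows several ideas from finite domains. The gadget in Lemma~\ref{lem:two} is a form of the Max-Cut condition of~\cite{HKP,TZ16}. Geodesics play a similar role in Hirai's work~\cite{Hirai}, and cyclically symmetric relations in that of Barto and Kozik~\cite{BK}. The last step combines the support argument of~\cite{TZ17} with the decomposability argument of~\cite{JCC}. Lemmas~\ref{lem:triad} and~\ref{lem:three} are relatives of two hardness criteria from database theory, the triads of~\cite{FGIM} and the four-legged languages of~\cite{AGMM}. The main difficulty here is that there may be infinitely many types, none of them definable by a single formula. We overcome it by using that the deletion of one constraint is an indivisible unit of cost.

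\section{Model-theoretic corollaries}

A structure in a finite relational signature is \emph{homogeneous} iff the isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely bounded} iff its finite substructures are described by finitely many forbidden ones. The graph $G_T$ has both properties, almost surely, once the fibres over the elements of $T$ are named. Theorem~\ref{thm:main} therefore yields the following.

\begin{cor}
If $H$ is a coloured graph and $\MinCSP(H)$ is not NP-hard, then $H$ is equivalent to a reduct of a finitely bounded homogeneous structure, and hence to an $\omega$-categorical structure. For fixed $\tau$ there are only finitely many such $H$ up to equivalence.
\end{cor}

The theorem can also be stated without a template. For a class $\mathcal C$ of finite coloured graphs, the \emph{deletion problem} asks for the least weight of constraints that must be removed from an instance so that a member of $\mathcal C$ remains. The input may have parallel edges.

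\begin{cor}
Let $\mathcal C$ be a non-empty class of finite coloured graphs which is closed under disjoint unions and contains every finite coloured graph with a homomorphism to one of its members. Then the deletion problem for $\mathcal C$ is in P or NP-hard. For fixed $\tau$, it is NP-hard for all but finitely many such classes.
\end{cor}
\begin{proof}
Let $H$ be the disjoint union of the members of $\mathcal C$, taken up to isomorphism. A finite coloured graph maps to $H$ iff it belongs to $\mathcal C$. So the deletion problem is $\MinCSP(H)$, and $\mathcal C$ is determined by the equivalence class of $H$.
\end{proof}

The class $\mathcal C$ need not be definable in any logic, or even decidable.

\section{Additional notions and notation}

Fix a coloured graph $H$. Formulas built from atomic formulas by $\exists$ and $\wedge$ are \emph{primitive positive} (pp); if $\vee$ is allowed as well, they are \emph{existential positive}. The \emph{type} of a tuple is the set of pp formulas it satisfies. We use one result from positive model theory, the existence of universal domains~\cite{BY,BYP}; see~\cite{BHM} for the use of such models in constraint satisfaction. Applied to the set of negated pp sentences true in $H$, it provides a structure $U$ equivalent to $H$ with the following properties.
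\begin{itemize}
\item[(U1)] A set of existential positive formulas, in finitely many variables and with finitely many parameters, is satisfiable in $U$ if all its finite subsets are.
\item[(U2)] If an existential positive formula $\phi$ fails at a tuple, then this tuple satisfies a pp formula $\psi$ such that $\phi\wedge\psi$ is unsatisfiable in $U$.
\item[(U3)] Finite tuples of the same type lie in the same orbit of $\Aut(U)$.
\end{itemize}
By (U2) and the equivalence with $H$, the structure $U$ is a coloured graph. Also by (U2), no type is properly contained in another. A pp formula satisfied by an injective tuple can be written without equality. From now on we work in $U$.

\begin{defn}
Take an instance, substitute elements of $U$, called \emph{parameters}, for some variables, minimize the cost over some others, and add an integer constant. The resulting function of the remaining variables is a \emph{cost function}. The set of all minimizers of a cost function is an \emph{optimal set}. A \emph{closed set} is a non-empty intersection of optimal sets which are all defined over one finite set of parameters.
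\end{defn}

Cost functions are bounded and integer-valued. They are closed under sums, minimization, and substitution of variables and parameters. For a cost function $h$ and an integer $k$, the condition $h\le k$ is existential positive. Every optimal set has a \emph{penalty}, that is, a non-negative cost function which vanishes exactly on that set. We use the following facts without further reference; none of them introduces new parameters.
\begin{itemize}
\item If $P$ is optimal and $h$ is a cost function, then $\min_{y\in P}h(x,y)$ is a cost function: add a large multiple of a penalty of $P$.
\item Products, projections and non-empty finite intersections of optimal sets are optimal. So is the set of minimizers of a cost function on an optimal set.
\item By (U1), the minimum of a cost function on a closed set equals its minimum on some optimal superset. If closed sets over the same parameters have empty intersection, then so do suitable optimal supersets of finitely many of them. Also by (U1), the preceding item holds with ``closed'' in place of ``optimal''.
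\item Non-empty sets defined by pp formulas without equality are optimal. Hence the orbit of an injective tuple is closed.
\end{itemize}

Let $T$ be the set of types of single elements of $U$. We identify a subset of $T$ with the set of its realizations. We make $T$ into a $\tau$-structure: a type has the labels of its realizations, and $R(p,q)$ holds iff $R(a,b)$ for some $a$ of type $p$ and $b$ of type $q$. In that case $q$ is an \emph{$R$-neighbour} of $p$, and by (U3) every realization of $p$ has an $R$-neighbour of type $q$. So far $T$ may be infinite.

\emph{For the rest of the paper we assume that case (1) of Theorem~\ref{thm:main} fails.}

\section{Metric preliminaries}

The goal of this section is Lemma~\ref{lem:type}, which says that the distances expressible by cost functions cannot separate tuples of the same type.

\begin{defn}
Let $P\subseteq U^n$ be optimal. Let $w$ be a cost function which on $P^2$ is symmetric, non-negative, and zero on the diagonal. For $x,y\in P$ and $L\ge1$ put
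\[
d_L(x,y)=\min\Big\{\sum_{i<L}w(x_i,x_{i+1}) : x_0=x,\ x_L=y,\ x_1,\dots,x_{L-1}\in P\Big\}.
\]
We call $d=\min_L d_L$ a \emph{path metric} on $P$.
\end{defn}

Each $d_L$ is given by a cost function, and $d_L$ is non-increasing in $L$. The function $d$ is a pseudometric, but need not be a cost function. On any finite set it agrees with $d_L$ for large $L$. A product of sets with path metrics carries the sum of these metrics, which is again a path metric.

\begin{lem}\label{lem:two}
Let $d$ be a path metric on $P$, and let $a,b\in P$ with $\delta=d(a,b)>0$. Suppose that $d(a,x)+d(x,b)=\delta$ holds for $x\in P$ only if one of the summands is zero. Then every closed $Q\subseteq P^2$ which contains $(a,b)$ and $(b,a)$ contains a pair $(u,v)$ with $d(b,u)=d(b,v)=0$.
\end{lem}
\begin{proof}
Put
\[
\alpha=\min_{(u,v)\in Q}\big(d(a,u)+d(a,v)\big),\qquad \beta=\min_{(u,v)\in Q}\big(d(b,u)+d(b,v)\big),
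\]
and suppose that $\beta>0$. Choose $L$ so that $d_L(a,b)=\delta$ and so that neither minimum changes when $d$ is replaced by $d_L$. Then choose an optimal $Q'$ with $Q\subseteq Q'\subseteq P^2$ so that neither minimum changes when $d$ is replaced by $d_{2L}$ and $Q$ by $Q'$. Let
\[
h(x,y)=\min_{(u,v)\in Q'}\big(d_L(x,u)+d_L(y,v)\big).
\]
Consider the set $I=\{x\in P: d_L(a,x)+d_L(x,b)\le\delta\}$. By hypothesis it is the union of two \emph{sides} $I_a$ and $I_b$, on which $(d_L(a,x),d_L(x,b))$ equals $(0,\delta)$ and $(\delta,0)$, respectively. We have $h\ge\alpha$ on $I_a^2$, $h\ge\beta$ on $I_b^2$, and $h\ge0$ on the two mixed products, with equality on $\{a,b\}^2$. Set $k=\delta(\alpha+\beta)>0$ and
\[
g(x,y)=2\delta h(x,y)+\beta\big(d_L(x,b)+d_L(y,b)\big)+\alpha\big(d_L(a,x)+d_L(a,y)\big).
\]
Then $g\ge2k$ for two tuples on the same side, and $g\ge k$ for two tuples on different sides, with equality on $\{a,b\}^2$. So for a finite graph $(V,E)$ whose largest cut has size $c$, the minimum of $\sum_{uv\in E}g(x_u,x_v)$ subject to $x_v\in I$ for all $v$ equals $k(2|E|-c)$.

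It remains to remove the parameters, which we list in an injective tuple $z$. Let $\phi$ be a penalty of $P$. The lower bound $k(2|E|-c)$ rests on the following statements:
\begin{itemize}
\item there is no $x$ with $\phi(x)\le-1$;
\item if $i+j\le\delta$ and $(i,j)\notin\{(0,\delta),(\delta,0)\}$, there is no $x$ with $\phi(x)\le0$, $d_L(a,x)\le i$ and $d_L(x,b)\le j$;
\item the lower bounds for $g$ on the four products of sides.
\end{itemize}
As cost functions are bounded, these amount to finitely many negated existential positive statements about $z$. By (U2), they hold for all tuples satisfying some equality-free pp formula $\psi$ that is true of $z$.

Now replace $z$ by variables. To the sum $\sum_{uv\in E}g(x_u,x_v)$ add the constraints of $\psi$ with weight $N^3$, the functions $\phi(x_v)$ with weight $N^2$, and the functions $d_L(a,x_v)+d_L(x_v,b)$ with weight $N$. Here $N$ is a large constant times $|V|+|E|$. An assignment of least cost satisfies $\psi$ and puts every $x_v$ on one of the sides. Hence the least cost is a known number minus $kc$. This reduces Max-Cut to $\MinCSP(H)$, contrary to our assumption.
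\end{proof}

\begin{lem}\label{lem:sym}
Let $d$ be a path metric on $P$, let $Q\subseteq P^m$ be closed, and let $\sigma$ be a permutation of the $m$ coordinates with $\sigma Q=Q$. If $d(z,\sigma^2z)=0$ for all $z\in Q$, then $d(z,\sigma z)=0$ for some $z\in Q$.
\end{lem}
\begin{proof}
Choose $a\in Q$ for which $D=d(a,\sigma a)$ is least, put $b=\sigma a$, and suppose that $D>0$. Among the $x\in P^m$ with $d(a,x)+d(x,b)=D$ and $d(a,x)>0$, choose one for which $\delta=d(a,x)$ is least. Then the pair $a,x$ satisfies the hypothesis of Lemma~\ref{lem:two}.

Take $L$ such that $d_L=d$ on $\{a,x,b,\sigma^2a\}$. Let $Q'$ consist of those $(u,v)\in P^m\times P^m$ for which some $y\in Q$ satisfies
\[
d_L(a,u)+d_L(u,y)+d_L(y,b)=D=d_L(a,v)+d_L(v,\sigma y)+d_L(\sigma y,b).
\]
The choices $y=a$ and $y=b$ show that $Q'$ contains $(a,x)$ and $(x,a)$. Neither sum can be less than $D$, so $Q'$ is closed. By Lemma~\ref{lem:two}, it contains a pair $(u,v)$ with $d(x,u)=d(x,v)=0$. For the corresponding $y$ we obtain
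\[
d(x,y)+d(y,b)=d(x,\sigma y)+d(\sigma y,b)=D-\delta.
\]
Adding these and using the triangle inequality through $x$ and through $b$ gives $d(y,\sigma y)\le D-\delta$. This contradicts the choice of $a$.
\end{proof}

\begin{lem}\label{lem:type}
Let $d$ be a path metric on $P$, where $P$ and $w$ are defined without parameters. If $a,b\in P$ have the same type, then $d(a,b)=0$.
\end{lem}
\begin{proof}
Let $m$ be a power of $2$, and let $Q\subseteq P^m$ be closed and invariant under the cyclic shift $\sigma$. We first claim that $Q$ contains a tuple $y$ with $d(y,\sigma y)=0$. Suppose that $d(y,\sigma^{2j}y)=0$ for all $y\in Q$; this is true for $2j=m$. By Lemma~\ref{lem:sym}, the set of $y\in Q$ with $d_L(y,\sigma^jy)=0$ is non-empty for some $L$. It is closed and invariant under $\sigma$, so we may replace $Q$ by it and halve $j$. The claim follows.

Now suppose that $d(a,b)\ge1$. Let $K$ be the maximum of $w$ on $P^2$, and let $m>K$ be a power of $2$. Let $O$ be the orbit of an injective tuple listing the entries of $a$ and $b$. For $z\in O$, write $z'$ and $z''$ for the tuples which correspond to $a$ and $b$. Consider the cost function
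\[
\Phi(z_0,\dots,z_{m-1})=\sum_{i\in\mathbb Z_m}w(z_i'',z_{i+1}')
\]
on $O^m$. Using the powers of an automorphism which sends $a$ to $b$, we can make all summands but one vanish. So the minimum of $\Phi$ is at most $K$.

Let $Q$ consist of those $y\in P^m$ for which some minimizer of $\Phi$ satisfies $w(y_i,z_i')=0$ for all $i$. This set is closed and invariant under $\sigma$. By the claim, there is a minimizer in which all $z_i'$ are at distance zero from each other. But then each summand of $\Phi$ is at least $d(z_i'',z_i')=d(a,b)\ge1$, and so $m\le K$, a contradiction.
\end{proof}

\section{Finding structure in the template}

We now show that in $U$, conditions on types which are compatible in pairs are compatible altogether. In this section all closed sets are defined without parameters, and so are invariant under $\Aut(U)$. We write conjunctions for intersections of conditions.

\begin{lem}\label{lem:triad}
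Let $Z\subseteq U^V$ be closed, and let $e_1,e_2,e_3$ be constraints with sets of variables $S_1,S_2,S_3\subseteq V$, where $S_1\cap S_2\cap S_3=\emptyset$. Suppose that for each $j$ some $s_j\in Z$ satisfies the two constraints other than $e_j$. Suppose also that $s_k$ and $s_l$ have the same type on $S_j$ whenever $\{j,k,l\}=\{1,2,3\}$. Then some member of $Z$ satisfies all three constraints.
\end{lem}
\begin{proof}
Suppose not. By enlarging $Z$ we may assume that it is optimal. Throughout, $\{j,k,l\}=\{1,2,3\}$. Let $W_l$ be the set of members of $Z$ which satisfy $e_l$ and exactly one of $e_j,e_k$. It is optimal and contains $s_j$ and $s_k$; let $\phi_l$ be a penalty for it. Let $P_j$ be the intersection of the projections of $W_k$ and $W_l$ to $S_j$. By the assumption on types, $P_j$ contains the restrictions of all of $s_1,s_2,s_3$.

We construct a path metric $d^j$ on $P_j$ for which tuples at distance zero agree on the truth of $e_j$. For $v\in S_j$, name the other two indices so that $v\notin S_k$. For $y\in U^{S_j}$ and $u\in U$ let
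\[
\psi_v(y,u)=\min\big\{\phi_l(t)+\phi_l(t[v\mapsto u]) : t\in U^V \text{ extends } y\big\}.
\]
If this is zero, then $t$ and $t[v\mapsto u]$ lie in $W_l$ and agree on the truth of $e_k$. Hence they agree on the truth of $e_j$. Moreover, $\psi_v(y,y(v))=0$ for $y\in P_j$. Now pass from $y$ to $y'$ by changing one variable of $S_j$ after the other, and add up the values of the functions $\psi_v$ for these steps. Let $w(y,y')$ be this sum plus the corresponding sum from $y'$ to $y$. The path metric $d^j$ defined by $w$ is as required. By Lemma~\ref{lem:type}, there is $L$ such that $d^j_L(s_k|_{S_j},s_l|_{S_j})=0$ for all $j$.

Consider hexagons $(y_1,\dots,y_6)$ with $y_j,y_{j+3}\in P_j$. For any two cyclically consecutive entries $y\in P_j$ and $y'\in P_k$, require that there be $t\in W_l$ whose restrictions to $S_j$ and $S_k$ lie in $P_j$ and $P_k$ and satisfy
\[
d^j_L(y,t|_{S_j})=d^k_L(y',t|_{S_k})=0.
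\]
Such hexagons exist. In an odd position belonging to $P_j$ take $s_j|_{S_j}$, and in an even position belonging to $P_j$ take $s_k|_{S_j}$ for some $k\ne j$. For two consecutive entries, the tuple $s_j$ used in the odd position serves as $t$.

The hexagons form a closed subset of $(P_1\times P_2\times P_3)^2$ which is invariant under the exchange of the two halves. By Lemma~\ref{lem:sym}, there is one in which $y_1$ and $y_4$ have distance zero, and hence agree on $e_1$. But exactly one of any two consecutive entries satisfies its constraint, so $y_1$ and $y_4$ disagree on $e_1$.
\end{proof}

Next we replace the single constraints by whole types.

\begin{proposition}\label{prop:types}
Let $Z\subseteq U^V$ be closed, and let $V_1,V_2,V_3\subseteq V$ with $V_1\cap V_2\cap V_3=\emptyset$. For each $j$, let $p_j$ be the type of an injective tuple indexed by $V_j$. If any two of $p_1,p_2,p_3$ are realized together by a member of $Z$, then so are all three.
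\end{proposition}
\begin{proof}
Suppose not. A \emph{diagram} for $p_j$ is a conjunction $G$ of constraints on $\hat V_j=V_j\cup Y_j$, where $Y_j$ is a set of new variables used for this $j$ only, such that $\exists Y_j\,G$ belongs to $p_j$. Removing a constraint from a diagram leaves a diagram. So (U1) gives:
\begin{itemize}
\item[$(*)$] If a closed condition $C$ is satisfiable but $C\wedge p_j$ is not, then there is a diagram $G'\wedge e$ for $p_j$, with $e$ a single constraint, such that $C\wedge G'$ is satisfiable and $C\wedge G'\wedge e$ is not.
\end{itemize}

Apply $(*)$ to $Z\wedge p_2\wedge p_3$ and $p_1$, obtaining $G_1'\wedge e_1$. Let $E$ be the projection of $Z\wedge p_2$ to $V_1$; it contains all realizations of $p_1$. The condition $Z\wedge E\wedge G_1'\wedge e_1\wedge p_3$ is thus satisfiable, but not together with $p_2$. Apply $(*)$ to it and $p_2$, obtaining $G_2'\wedge e_2$. Put $Z^*=Z\wedge E\wedge G_1'\wedge G_2'$. Then:
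\begin{enumerate}
\item[(a)] no solution of $Z^*\wedge p_3$ satisfies both $e_1$ and $e_2$;
\item[(b)] some solution $r$ of $Z^*\wedge p_3$ satisfies $e_1$;
\item[(c)] some solution $r'$ of $Z^*\wedge p_3$ satisfies $e_2$ and $p_2$.
\end{enumerate}
Here (a) and (b) come from the second use of $(*)$. For (c), take the solution of $Z\wedge p_2\wedge p_3\wedge G_1'$ provided by the first use. It satisfies $E$, and it can be extended to satisfy the diagram $G_2'\wedge e_2$.

For $j=1,2$, let $Z_j$ be the projection of $Z^*\wedge p_3$ to $\hat V_j$, and put
\[
C=Z^*\wedge Z_1\wedge Z_2\wedge e_1\wedge e_2.
\]
This condition is satisfiable. Indeed, since $r$ satisfies $E$, its restriction to $\hat V_1$ extends to a solution of $Z\wedge p_2$. By (U3), we can then choose values on $Y_2$ so that the restriction to $\hat V_2$ has the same type as that of $r'$. By (a), $C\wedge p_3$ is not satisfiable. Apply $(*)$ a third time, obtaining $G_3'\wedge e_3$, and let $s_3$ be a solution of $C\wedge G_3'$.

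Since $s_3$ satisfies $Z_1$, some solution $s_2$ of $Z^*\wedge p_3$ agrees with $s_3$ on $\hat V_1$. Likewise, some solution $s_1$ of $Z^*\wedge p_3$ agrees with $s_3$ on $\hat V_2$. Both $s_1$ and $s_2$ satisfy $Z_1\wedge Z_2$ and have type $p_3$ on $V_3$. Extend them to $Y_3$ so that they satisfy $G_3'\wedge e_3$ and have the same type on $\hat V_3$. Now Lemma~\ref{lem:triad} applies to the closed set $Z^*\wedge Z_1\wedge Z_2\wedge G_3'$ and to $s_1,s_2,s_3$. It yields a solution of $C\wedge G_3'\wedge e_3$, a contradiction.
\end{proof}

\begin{cor}\label{cor:pairs}
Let $Z\subseteq U^V$ be closed and $t\colon V\to T$. Suppose that for all $x,y\in V$ some member of $Z$ has the types $t(x)$ and $t(y)$ at $x$ and $y$. Then some member of $Z$ has type $t(x)$ at every $x\in V$.
\end{cor}
\begin{proof}
A minimal set of variables on which $t$ cannot be realized would have at least three elements. Add the types of all but three of them to $Z$, and apply Proposition~\ref{prop:types} to the remaining three.
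\end{proof}

\begin{cor}\label{cor:lift}
If $t$ is a solution of a simple instance in $T$, then the instance has a solution in $U$ in which each variable $x$ has type $t(x)$.
\end{cor}
\begin{proof}
For each constraint $R(x,y)$, fix the type of an $R$-edge of $U$ whose ends have the types $t(x)$ and $t(y)$. These are types of injective pairs. Suppose that they cannot all be realized together with $t$, and take a minimal set of edges for which this fails. By (U3) this set is not a forest, so it contains a cycle. Three edges of the cycle have no common vertex. Let $Z$ prescribe $t$ and the types of the other edges of the set. Proposition~\ref{prop:types} gives a contradiction.
\end{proof}

\section{Proof of the main theorem}

We first bound the size of $T$, and then give the algorithm.

For $p\in T$, let $\pi(p)$ be the set of types which have all labels of $p$ and which have an $R$-neighbour whenever $p$ has one. It is an optimal set. Call $p$ and $p'$ \emph{similar} iff $\pi(p)=\pi(p')$ and, for all colours $R$ and all $q\in T$, the type $p$ has an $R$-neighbour in $\pi(q)$ iff $p'$ has one. With $k=|\tau|$, there are at most $2^k$ sets $\pi(p)$, and so at most $s=2^{k(1+2^k)}$ similarity classes. A \emph{neighbourhood} is a non-empty set of the form $N_S(w)=\{p\in T:S(p,w)\}$, where $S$ is a colour and $w\in T$. Neighbourhoods are closed.

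\begin{lem}\label{lem:det}
A type $p$ is the only member of $\pi(p)$ which lies in all neighbourhoods containing $p$.
\end{lem}
\begin{proof}
Let $q$ be such a member. A formula in $p$ is given by a simple instance with a distinguished variable, which has a solution in $T$ with the value $p$ at that variable. Changing this value to $q$ gives another solution in $T$. By Corollary~\ref{cor:lift}, the formula belongs to $q$. Thus $p\subseteq q$, and so $p=q$.
\end{proof}

The next lemma shows that a missing edge is explained by just one neighbourhood at each end.

\begin{lem}\label{lem:sep}
Suppose that $R(p,q)$ fails, but that $R(p',q')$ holds for some $p'$ similar to $p$ and some $q'$ similar to $q$. Then there are neighbourhoods $A\ni p$ and $B\ni q$ with no $R$-edge from $A\cap\pi(p)$ to $B\cap\pi(q)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:det} and (U1), there are finitely many neighbourhoods $N_{S_i}(w_i)\ni p$ and $N_{S'_j}(w'_j)\ni q$ with no $R$-edge from $\pi(p)\cap\bigcap_iN_{S_i}(w_i)$ to $\pi(q)\cap\bigcap_jN_{S'_j}(w'_j)$. Let $Z$ be the projection to the variables $u_i,u'_j$ of the condition
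\[
x\in\pi(p)\ \wedge\ y\in\pi(q)\ \wedge\ R(x,y)\ \wedge\ \bigwedge_iS_i(x,u_i)\ \wedge\ \bigwedge_jS'_j(y,u'_j).
\]
By similarity, $p$ has an $R$-neighbour in $\pi(q)$, and every member of $\pi(q)$ has an $S'_j$-neighbour for each $j$. So the types $w_i$ can be realized together in $Z$, at the variables $u_i$. The same holds for the types $w'_j$ at the variables $u'_j$. They cannot all be realized at once, so by Corollary~\ref{cor:pairs} some pair $w_i,w'_j$ cannot be realized. Take $A=N_{S_i}(w_i)$ and $B=N_{S'_j}(w'_j)$. An $R$-edge from $A\cap\pi(p)$ to $B\cap\pi(q)$ would extend to a realization of this pair.
\end{proof}

\begin{lem}\label{lem:three}
Let $x_1,x_2,x_3\in T$ be similar, let $y_1,y_2,y_3\in T$ be similar, and let $R$ be a colour. Suppose that $R(x_i,y_j)$ or $R(x_j,y_i)$ holds for all $i\ne j$. Then $R(x_i,y_i)$ holds for some $i$.
\end{lem}
\begin{proof}
Suppose not, and put $P=\pi(x_1)$ and $Q=\pi(y_1)$. By Lemma~\ref{lem:sep}, choose neighbourhoods $A_i\ni x_i$ and $B_i\ni y_i$ with no $R$-edge from $A_i\cap P$ to $B_i\cap Q$. By similarity, for each $i$ there are $x'\in P$ and $y'\in Q$ with $R(x',y_i)$ and $R(x_i,y')$. The argument names only finitely many types, and their choice does not depend on the set $\Omega$ defined next. Let $\Theta\subseteq T$ be a finite set containing them.

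\emph{Step 1: a closed set.} Take eight disjoint copies of $\Theta^2$ as variables: a left copy, a right copy, and one copy for each of the names $A_i,B_i$. We assign a colour to some pairs of copies. From the left to the right copy it is $R$. If $A_i=N_S(w)$, it is $S$ from the left copy to the copy of $A_i$; likewise for the right copy and $B_i$. For each such pair of copies, impose the assigned colour from $(u,v)$ to $(u',v')$ whenever it holds from $u$ to $u'$ in $T$. This is a simple instance. By Corollary~\ref{cor:lift}, it has a solution $F_1$ in $U$ in which each variable $(u,v)$ has type $u$.

For an assignment $F$, define $F^*$ by $F^*(u,v)=F(v,u)$ in each copy, and let $F_2=F_1^*$. Let $\Omega$ be the intersection of all optimal sets without parameters which contain $F_1$ and $F_2$. It is closed and invariant under $F\mapsto F^*$. A closed condition without parameters which holds for $F_1$ and $F_2$ holds throughout $\Omega$. For instance, if $u,v\in P$, $u',v'\in Q$, $R(u,u')$ and $R(v,v')$, then every $F\in\Omega$ has an $R$-edge from $F(u,v)\in P$ to $F(u',v')\in Q$. It will always be clear which copies are meant.

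Call a condition \emph{elementary} iff it is a single binary constraint or says that a variable lies in a neighbourhood. We have the following rule.
\begin{itemize}
\item[$(\dagger)$] Suppose that one elementary condition holds for $F_1$, another holds for $F_2$, and no member of $\Omega$ satisfies both. Then every member of $\Omega$ satisfies exactly one of them.
\end{itemize}
To see this, note that an elementary condition is the intersection of a decreasing sequence of zero sets of $\{0,1\}$-valued cost functions. For $x\in N_S(w)$, minimize the cost of the constraint $S(x,u)$ over $u$ in smaller and smaller optimal supersets of $w$. By (U1), sufficiently late approximations $\alpha,\beta$ of the two conditions have no common zero in $\Omega$. Then $F_1$ and $F_2$ minimize $\alpha+\beta$ on $\Omega$, with value $1$. Hence $\alpha+\beta=1$ throughout $\Omega$, and $(\dagger)$ follows.

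\emph{Step 2: signs.} Let $x'\in P$ and $y'\in Q$ with $R(x',y_i)$ and $R(x_i,y')$. Every $F\in\Omega$ has an $R$-edge from $F(x_i,x')$ to $F(y',y_i)$. By $(\dagger)$,
\begin{equation}\label{eq:sign}
F(x_i,x')\in A_i\iff F(y',y_i)\notin B_i.
\end{equation}
Since $x'$ and $y'$ can be chosen independently, the truth value of \eqref{eq:sign}'s two sides depends on neither. Denote it by $\varepsilon_i(F)$.

\emph{Step 3: changing the first argument.} Suppose that $x_i\notin A_j$. We claim that for $F\in\Omega$, the truth of $F(u,x_i)\in A_j$ does not depend on $u\in A_j\cap P$. Write $A_j=N_S(w)$. As $x_i$ is similar to $x_j$ and $S(x_j,w)$ holds, there is $w'\in\pi(w)$ with $S(x_i,w')$. Moreover, Lemma~\ref{lem:sep} gives neighbourhoods $C\ni x_i$ and $C'\ni w$ with no $S$-edge from $C\cap P$ to $C'\cap\pi(w)$. In particular, $A_j\cap C\cap P=\emptyset$. There is an $S$-edge from $F(u,x_i)$ to $F(w,w')$, so two applications of $(\dagger)$ give
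\[
F(u,x_i)\in A_j\iff F(u,x_i)\notin C\iff F(w,w')\in C'.
\]
The last condition does not involve $u$. In the same way, if $y_j\notin B_i$, then the truth of $F(u',y_j)\in B_i$ does not depend on $u'\in B_i\cap Q$.

\emph{Step 4: comparing signs.} Suppose that $R(x_i,y_j)$, so that $x_i\notin A_j$ and $y_j\notin B_i$. We show that for all $F\in\Omega$,
\begin{equation}\label{eq:cross}
F(x_j,x_i)\in A_j\iff F(y_i,y_j)\in B_i.
\end{equation}
Choose $u\in A_j\cap P$, inside $A_i$ if possible, and $u'\in B_i\cap Q$, inside $B_j$ if possible. If neither is possible, choose them with $R(u,u')$ if that can be done. Put $X=F(u,x_i)$ and $Y=F(u',y_j)$. Write $\alpha$ for the condition $X\in A_j$, $\beta$ for $Y\in B_i$, and $\rho$ for $R(X,Y)$. By Step 3, it suffices to prove that $\alpha\Leftrightarrow\beta$ on $\Omega$.

If $\alpha$ fails, then $X\in A_i$. Indeed, if $u\in A_i$, then $X\in A_i$ throughout $\Omega$; otherwise $A_i\cap A_j\cap P=\emptyset$, and $(\dagger)$ applies. Similarly, if $\beta$ fails, then $Y\in B_j$. By the choice of the neighbourhoods, $\rho$ therefore implies $\alpha\Leftrightarrow\beta$.

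If $R(u,u')$ holds, then $\rho$ holds throughout $\Omega$ and we are done. Otherwise $u\in A_i$, or $u'\in B_j$, or there is no $R$-edge from $A_j\cap P$ to $B_i\cap Q$. In each of these cases $\alpha\wedge\beta$ excludes $\rho$. Hence each of $\alpha$ and $\beta$ excludes $\rho$. Since $F_1$ satisfies $\alpha$ and $\beta$, and $F_2$ satisfies $\rho$, rule $(\dagger)$ shows that both are equivalent to $\neg\rho$. This proves \eqref{eq:cross}.

By Step 2, \eqref{eq:cross} says that $\varepsilon_j(F)=\neg\varepsilon_i(F^*)$. Replacing $F$ by $F^*$ shows that this statement is symmetric in $i$ and $j$, so it holds for all $i\ne j$. Consequently
\begin{equation}\label{eq:odd}
\varepsilon_1(F)=\neg\varepsilon_2(F^*)=\varepsilon_3(F)=\neg\varepsilon_1(F^*)\qquad\text{for all }F\in\Omega.
\end{equation}

\emph{Step 5: the contradiction.} As in Step 1, choose $\{0,1\}$-valued cost functions $\alpha$ and $\beta$ which vanish on $A_1$ and $B_1$, respectively, such that $\alpha(x)+\beta(y)\ge1$ for all $R$-edges $(x,y)$ from $P$ to $Q$. Fix $x'$ and $y'$ as in Step 2, for $i=1$. Let $W$ be the set of $R$-edges from $P$ to $Q$ with $\alpha(x)+\beta(y)=1$. By \eqref{eq:sign}, it contains $(F(x_1,x'),F(y',y_1))$ for all $F\in\Omega$, and $\alpha(F(x_1,x'))=0$ iff $\varepsilon_1(F)$ is true.

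The set $W$ is optimal; let $\phi$ be a penalty for it. The function $\min_y(\phi(x,y)+\phi(\tilde x,y))$ of $x$ and $\tilde x$ defines a path metric on the first projection of $W$. Points at distance zero have the same value of $\alpha$. The pairs $(F(x_1,x'),F(x',x_1))$ with $F\in\Omega$ form a closed symmetric relation on this projection. By \eqref{eq:odd}, it contains no pair at distance zero. This contradicts Lemma~\ref{lem:sym}.
\end{proof}

\begin{proposition}\label{prop:finite}
$|T|\le s\cdot5^{ks}$.
\end{proposition}
\begin{proof}
Fix a colour $R$ and similarity classes $\mathcal X$ and $\mathcal Y$. For $x\in\mathcal X$, let $M_x$ be the set of $y\in\mathcal Y$ for which $R(x,y)$ fails. Suppose that there are five distinct non-empty sets $M_x$. Then three of them, say those of $x_1,x_2,x_3$, form a chain or an antichain under inclusion. For a chain $M_{x_1}\subset M_{x_2}\subset M_{x_3}$, pick $y_1\in M_{x_1}$, $y_2\in M_{x_2}\setminus M_{x_1}$, and $y_3\in M_{x_3}\setminus M_{x_2}$. For an antichain, pick $y_i\in M_{x_i}\setminus M_{x_{i+1}}$, with indices modulo $3$. Either choice contradicts Lemma~\ref{lem:three}.

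So there are at most five sets $M_x$, counting the empty set. By Lemma~\ref{lem:det}, a type $x$ is determined by its similarity class and the sets $M_x$ for all $R$ and $\mathcal Y$. The bound follows.
\end{proof}

We turn to the algorithm. Let $I$ be an instance with variable set $X$. For $C\subseteq X$ with $1\le|C|\le2$ and $t\in T^C$, consider the constraints whose set of variables is $C$. Let $c_C(t)$ be the least weight of those that must be removed so that the rest is simple and satisfied by $t$ in $T$. By Corollary~\ref{cor:lift}, the least cost of an assignment in $U$ with prescribed types $t\in T^X$ is $\sum_Cc_C(t|_C)$.

Consider the following linear program, a level of the Sherali--Adams hierarchy. Its unknowns are probability distributions $\mu_C$ on $T^C$, for all non-empty $C\subseteq X$ with $|C|\le3$. Whenever $C'\subseteq C$, the distribution $\mu_{C'}$ must be the marginal of $\mu_C$. The objective is to minimize
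\[
\sum_{|C|\le2}\ \sum_{t\in T^C}\mu_C(t)\,c_C(t).
\]
Since $T$ is finite, the program has polynomial size.

\begin{proposition}\label{prop:lp}
The optimum of this program is the least cost of $I$ in $U$.
\end{proposition}
\begin{proof}
Every $t\in T^X$ gives a solution $\delta_t$ of the program, consisting of point masses. We have to find an optimal solution of this form. Let $\mu$ be a rational optimal solution whose support contains the supports of all optimal solutions, and let $Z_C\subseteq T^C$ be the support of $\mu_C$.

We claim that for each $C_0$, the tuples in $U^{C_0}$ whose entries have types as in $Z_{C_0}$ include an optimal set, defined without parameters, in which every member of $Z_{C_0}$ occurs. Write $Z_{C_0}=\{t^1,\dots,t^r\}$, and define an instance $\tilde I$ on the variables $X\times T^r$. For $a=(a^1,\dots,a^r)\in(T^C)^r$ and $x\in C$, put $x^a=(x,a^1(x),\dots,a^r(x))$. For every constraint of $I$ with set of variables $C$ and every such $a$, place a copy of the constraint on the variables $x^a$, with its weight multiplied by $\prod_i\mu_C(a^i)$. The weights are rational, which is harmless.

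Given $\tilde t\colon X\times T^r\to T$, let $\nu_C$ be the distribution of $(\tilde t(x^a))_{x\in C}$ when $a^1,\dots,a^r$ are drawn independently from $\mu_C$. Then $\nu$ is a solution of the program, and its value is the least cost in $\tilde I$ of an assignment with types $\tilde t$. Each of the $r$ coordinate projections $X\times T^r\to T$ yields $\nu=\mu$. So these projections come from optimal assignments of $\tilde I$. Moreover, every optimal assignment yields an optimal $\nu$, for which $\nu_{C_0}$ is supported in $Z_{C_0}$. Now take $a=(t^1,\dots,t^r)$, and project the set of optimal assignments of $\tilde I$ to the variables $x^a$ with $x\in C_0$. This gives the required optimal set, which we denote by $\hat Z_{C_0}$.

Next we construct $t\in T^X$ with $t|_C\in Z_C$ whenever $|C|\le2$, one variable at a time. The first value is chosen arbitrarily in its set $Z_{\{x\}}$. Suppose that $t$ is defined on a non-empty set $Y$, and let $z\notin Y$. Consider the closed set
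\[
\big\{(u_y)_{y\in Y} : \text{there is } u_z \text{ with } (u_y,u_z)\in\hat Z_{\{y,z\}}\text{ for all }y\in Y\big\}.
\]
For $y,y'\in Y$, consistency of the marginals gives $q\in T$ such that $q$, $t(y)$ and $t(y')$ occur together in $Z_{\{y,y',z\}}$. Take $u_z$ of type $q$. By consistency and (U3), we can choose all the $u_{y''}$ with $y''\in Y$ so that those for $y$ and $y'$ have the types $t(y)$ and $t(y')$. Hence Corollary~\ref{cor:pairs} applies, and the closed set has a member realizing $t$ on all of $Y$. Let $t(z)$ be the type of a corresponding $u_z$.

Applied to the sets $\hat Z_C$ with $|C|=3$, Corollary~\ref{cor:pairs} now shows that $t|_C\in Z_C$ for these $C$ as well. Thus $\mu=\eta\delta_t+(1-\eta)\mu'$ for some $0<\eta<1$ and some solution $\mu'$ of the program. As $\mu$ is optimal, so is $\delta_t$.
\end{proof}

Theorem~\ref{thm:main} follows, with $n(\tau)=s\cdot5^{ks}$. If its first case fails, then $T$ has at most $n(\tau)$ elements by Proposition~\ref{prop:finite}. By Corollary~\ref{cor:lift}, an instance is satisfiable in $U$ iff it is simple and satisfiable in $T$. So $H$, $U$ and $G_T$ are equivalent. By Proposition~\ref{prop:lp}, their common Min-CSP is solved by a linear program of polynomial size.

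\end{document}
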